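\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\Heis}{\mathbb{H}_g}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bfa}{\boldsymbol{a}}
\newcommand{\bfb}{\boldsymbol{b}}
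\newcommand{\bfe}{\boldsymbol{e}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Zariski Density of Homological Quantum Representations]{Zariski Density of Homological Quantum Representations of Torelli Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Renzi and Martel realized the non-semisimple quantum representations associated with small quantum $\fsl_2$ inside the twisted homology of configuration spaces. They also deformed them into a $2g$-parameter family of representations of the Torelli group, of dimension $r^{3g}$, which they proposed as a route to linearity. For every odd prime $r$ and every genus $g \geqslant 3$, we decompose the generic member of this family into explicit factors. Apart from two factors of dimension $r^g$, all of them are absolutely irreducible, and every term of the Johnson filtration is Zariski dense in the product of their projective linear groups. This is a non-semisimple counterpart of the density theorem of Larsen and Wang. We deduce that the highest weight spaces of Heisenberg homology at generic $q$ are irreducible. The proof reduces the representations to truncated symmetric powers of the Magnus representation in characteristic $r$, and then exploits the non-commutativity of the coefficients to first order. We do not decide whether the representations are faithful.
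\end{abstract}

\maketitle

\section{Introduction}

Let $\varSigma$ be a compact oriented surface of genus $g \geqslant 3$ with one boundary component. We write $\calI < \Mod(\varSigma)$ for its Torelli group, and $\calJ < \calI$ for the subgroup generated by separating Dehn twists, which is the Johnson kernel \cite{Jo85}. It is not known whether $\Mod(\varSigma)$ or $\calI$ is linear. Non-semisimple TQFTs supply candidates for faithful representations, because they send Dehn twists to matrices of infinite order. A first step in understanding these candidates is to answer the following.

\begin{question}\label{Q:main}
 What are their irreducible constituents, and how large is the image in each of them?
\end{question}

We answer Question~\ref{Q:main}, at prime levels, for the representations of $\calI$ that De Renzi and Martel single out in connection with linearity \cite[Section~6.3.1]{DM22}.

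\subsection{Homological representations}

Braid groups act faithfully on the twisted homology of two-point configurations in a punctured disc, by the theorem of Bigelow \cite{B01} and Krammer \cite{K02}. In positive genus, Blanchet, Palmer, and Shaukat replaced abelian coefficients with the group ring of a Heisenberg group $\Heis$ \cite{BPS21}. This gives a module $\calH_n$ for each number $n$ of points. De Renzi and Martel constructed an action of quantum $\fsl_2$ on the sum of these modules, with operators $\calE$ and $\calF$ that lower and raise $n$. At a root of unity $\zeta$ of odd order $r$, they found a finite-dimensional \emph{small} submodule, and identified it with Lyubashenko's representation \cite[Theorem~6.1]{DM22}.

Their construction depends on $2g$ further parameters $s_1,t_1,\ldots,s_g,t_g$. Keeping these as variables, one obtains a projective representation
\[
 W = \bigoplus_{n \geqslant 0} W_n
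\]
of $\calI$, of dimension $r^{3g}$ over the field $\bbK = \Q(\zeta)(s_1,t_1,\ldots,s_g,t_g)$. Its specializations are conjectured to come from a TQFT of the type built by Blanchet, Costantino, Geer, and Patureau-Mirand \cite{BCGP16}, see \cite[Conjecture~6.6]{DM22}. We will not need this conjecture.

\subsection{Earlier work on images}

For semisimple quantum representations, the analogue of Question~\ref{Q:main} is well understood at prime levels. Roberts proved irreducibility \cite{R01}. Density is due to Freedman, Larsen, and Wang for braid groups \cite{FLW02}, and to Larsen and Wang for closed surfaces \cite{LW05}; see \cite{DGS26} for recent developments.

On the homological side, Jackson and Kerler proved that the highest weight spaces in tensor powers of generic Verma modules are irreducible for braid groups \cite{JK11}, and Marin proved density for the generic Krammer representation \cite{Ma07}. In \cite[Section~6.3.4]{DM22}, the hope is expressed that the result of Jackson and Kerler has an analogue for $\calH_n$. Detcherry and Martel studied the kernels of the actions on $\calH_n$, and their restrictions to braid subgroups \cite{DeM24}.

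\subsection{Main results}

From now on, $r$ is an odd prime. Set
\[
 A_n := \ker \calE \cap W_n, \qquad L_n := A_n / (A_n \cap \calF W_{n-1}).
\]
These are projective representations of $\calI$, and linear representations of $\calJ$. They are understood to vanish for $n<0$. Define integers $\tau_i$, $\ell(n) \in \{1,\ldots,r\}$, and $d_n$ by
\[
 \sum_i \tau_i x^i = (1+x+\cdots+x^{r-1})^{2g-2}, \qquad
 \ell(n) \equiv 2(n+g)-1 \bmod r, \qquad
 d_n = \sum_{j=0}^{\ell(n)-1} \tau_{n-j}.
\]

\begin{theorem}\label{T:main}
 Let $g \geqslant 3$, and let $r$ be an odd prime.
 \begin{enumerate}
  \item The module $W_n$ has an invariant filtration with quotients $A_n,\ldots,A_{n-r+1}$. If $\ell(n)=r$, then $A_n = L_n$. Otherwise, there is an exact sequence
  \[
   0 \to L_{n-\ell(n)} \to A_n \to L_n \to 0.
  \]
  The dimension of $L_n$ is $r^g d_n$.
  \item The image of $\calJ$, and hence the image of $\calI$, is Zariski dense in
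  \[
   \prod_{n \,:\, d_n > 1} \PGL(L_n).
  \]
  In particular, the modules $L_n$ with $d_n>1$ are absolutely irreducible and pairwise non-isomorphic.
 \end{enumerate}
\end{theorem}

Exactly two values of $n$ have $d_n=1$. There is no restriction on the number of points, so the theorem includes the factors whose dimension is of order $r^{3g-2}$.

\begin{corollary}\label{C:normal}
 Every term of the Johnson filtration is Zariski dense in the product of Theorem~\ref{T:main}. More generally, the Zariski closure of a subgroup of $\calI$ normalized by $\calJ$ is the product of those factors in which its image is non-trivial.
\end{corollary}

\begin{corollary}\label{C:open}
 For all values of the parameters in a non-empty Zariski open subset of $(\C^\times)^{2g}$, and for all $n$ with $d_n>1$, the group $\calJ$ is Zariski dense in the projective linear group of the specialization of $L_n$.
\end{corollary}

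The last corollary is the analogue of the theorem of Jackson and Kerler.

\begin{corollary}\label{C:generic}
 Let $\mathbb{D}$ be the skew field of fractions of $\Z[\Heis]$, and let $P_n$ be the kernel of $\calE$ in $\calH_n \otimes \mathbb{D}$. Then $\calH_n \otimes \mathbb{D} = \bigoplus_{i=0}^n \calF^{n-i} P_i$, and no $P_i$ has a proper non-zero $\calJ$-invariant $\mathbb{D}$-subspace.
\end{corollary}

These results fall short of the problem that motivates them: we prove neither that $W$ is faithful nor that $\calI$ is linear. The method also needs generic parameters, so it does not apply to Lyubashenko's representation itself, where all parameters equal $1$.

\subsection{Strategy of the proof}

We do not represent the Heisenberg group by matrices. Instead, we regard it as generating a division algebra of degree $r^g$. Modulo $1-\zeta$, this algebra becomes a commutative field, and small homology becomes the truncated symmetric algebra of the Magnus representation. The reduction of the Lie algebra of the Zariski closure turns out to contain a copy of $\fsl_{2g-2}$ over this field.

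That copy is far too small to give density. However, coefficients commute only to order zero in $1-\zeta$. As a consequence, the bracket of suitable lifts of two diagonal matrices recovers their \emph{product}. Repeating this produces idempotents of rank one, and these force the Lie algebra to be large.

Reduction modulo $1-\zeta$ has been used extensively for semisimple TQFTs by Gilmer and Masbaum \cite{GM07,GM17}, and recently by Detcherry \cite{D26}. The principle that Lie algebras over non-commutative rings acquire associative products is studied in general by Berenstein and Retakh \cite{BR08}.

\subsection{Structure of the paper}

Section~\ref{S:small} recalls small Heisenberg homology, computes its reduction, and proves the first part of Theorem~\ref{T:main}. Section~\ref{S:Magnus} studies the Magnus representation in characteristic $r$. Section~\ref{S:density} proves density and the corollaries.

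\section{Small Heisenberg homology}\label{S:small}

\subsection{Definitions}

We write $H = H_1(\varSigma;\Z)$ multiplicatively, and denote its intersection form by $\omega$. The group $\Heis$ is generated by a central element $q$ and by lifts $\alpha_j,\beta_j$ of a symplectic basis of $H$. Lifts of $x,y \in H$ satisfy $xy = q^{4\omega(x,y)}yx$, with the sign of $\omega$ chosen so that $\alpha_j\beta_j = q^4\beta_j\alpha_j$.

Fix an arc $\partial_-\varSigma \subset \partial\varSigma$. Then $\calH_n$ is the $n$th Borel--Moore homology of the space of $n$ unordered points in $\varSigma$, relative to configurations meeting $\partial_-\varSigma$. The coefficients are in $\Z[\Heis]$, and an elementary exchange of two points has monodromy $-q^{-2}$. We use the following facts from \cite{DM22}.

First, $\calH_n$ is a free right $\Z[\Heis]$-module with basis $\varGamma(\bfa,\bfb)$, where $\bfa,\bfb \in \mathbb{N}^g$ and $|\bfa+\bfb|=n$. This class is obtained by placing $a_1,b_1,\ldots,a_g,b_g$ points on $2g$ fixed disjoint arcs \cite[Corollary~2.12]{DM22}.

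Second, $\calJ$ acts linearly on $\calH_n$, and commutes with linear operators $\calE : \calH_n \to \calH_{n-1}$ and $\calF = \calF^{(1)} : \calH_n \to \calH_{n+1}$. The power $\calF^j$ is divisible by the quantum factorial $[j]_q!$, and on $\calH_{n-j}$ we have
\begin{equation}\label{E:commutator}
 \calE\calF^j = \calF^j\calE + c_{n,j}\calF^{j-1}, \qquad
 c_{n,j} = [j]_q\bigl(q^{j+1-2(n+g)} - q^{-j-1+2(n+g)}\bigr),
\end{equation}
see \cite[Theorem~2.20 \& Proposition~2.21]{DM22}.

Third, by \cite[Lemma~3.2]{DM22},
\begin{align}\label{E:E}
 \calE\varGamma(\bfa,\bfb) = \sum_{j=1}^g \Bigl( &\varGamma(\bfa-\bfe_j,\bfb)\bigl(q^{2b_j} - q^{-2(a_j-b_j-1)}\alpha_j\bigr) \\
 &+ \varGamma(\bfa,\bfb-\bfe_j)\bigl(1-q^{2(b_j-1)}\beta_j\bigr) \Bigr) q^{2\sum_{i>j}(a_i+b_i)}, \nonumber
\end{align}
and, at $q=1$,
\begin{equation}\label{E:F}
 \calF\varGamma(\bfa,\bfb) = \sum_{j=1}^g \varGamma(\bfa+\bfe_j,\bfb)(a_j+1)(\beta_j-1) + \varGamma(\bfa,\bfb+\bfe_j)(b_j+1)(1-\alpha_j).
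\end{equation}

Let $R$ be the ring obtained from $\Z[\Heis]$ by specializing $q$ to $\zeta$. It is free of rank $r^{2g}$ over its center $Z = \Z[\zeta][\alpha_j^{\pm r},\beta_j^{\pm r}]$. The \emph{small homology} is the $R$-span of the classes $\varGamma(\bfa,\bfb)$ with all $a_j,b_j<r$. It is preserved by $\calJ$, $\calE$, and $\calF$ \cite[Theorem~2.32 \& Section~6.3.1]{DM22}.

The module $W$ is obtained from small homology by tensoring over $R$ with $\bbK^{r^g}$. Here $\alpha_j$ and $\beta_j$ act as $s_j$ times a clock matrix and $t_j$ times a shift matrix. This action identifies $R \otimes_Z \bbK$ with $\End(\bbK^{r^g})$.

\begin{lemma}\label{L:nilpotent}
 On small homology, $\calE^r = \calF^r = 0$.
\end{lemma}

\begin{proof}
 For $\calF$, this follows from $[r]_\zeta = 0$. Write $\calE = \sum_j (x_{j,1}+x_{j,2}+x_{j,3}+x_{j,4})$, listing the four monomial terms of Equation~\eqref{E:E} as they appear. Order these $4g$ operators first by $j$, and then according to
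 \[
  x_{j,1} < x_{j,4} < x_{j,2} < x_{j,3}.
 \]
 Equation~\eqref{E:E} gives $x'x = q^2xx'$ whenever $x<x'$. The relation $\alpha_j\beta_j = q^4\beta_j\alpha_j$ is needed only for the pair $x_{j,4},x_{j,2}$. Since $\zeta^2$ has order $r$, the quantum binomial theorem yields $\calE^r = \sum x_{j,i}^r$. Each summand lowers a single label by $r$, so it vanishes on small homology.
\end{proof}

\subsection{Reduction modulo $1-\zeta$}

Set $h = 1-\zeta$. The localization of $Z$ at the prime $(h)$ is a discrete valuation ring. Let $O$ be the completion of its strict henselization, $Q$ the fraction field of $O$, and $k = O/hO$. Thus $k$ is a separable closure of $\F_r(H^r)$, where $H^r$ is the subgroup of $r$th powers. Set
\[
 \Lambda := R \otimes_Z O, \qquad D := R \otimes_Z Q, \qquad K := \Lambda/h\Lambda.
\]
The ring $K = \F_r(H) \otimes_{\F_r(H^r)} k$ is a field, since one factor is purely inseparable and the other is separable. It is separably closed, it is spanned over $k$ by $H$, and it satisfies $K^r \subset k$ and $[K:k]=r^{2g}$. It follows that every non-zero element of $\Lambda$ is a unit times a power of $h$. So $\Lambda$ is a non-commutative discrete valuation ring, and $D$ is a central division algebra of degree $r^g$ over $Q$.

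Let $S = \bigoplus_n S_n$ be small homology with coefficients in $\Lambda$. A bar will denote reduction modulo $h$. For a $K$-vector space $V$, let $T(V) = \bigoplus_i T^i(V)$ be the quotient of the symmetric algebra of $V$ by the $r$th powers of all vectors.

The space $M := \bar S_1$ is the Magnus module $H_1(\varSigma,\partial_-\varSigma;K)$, of dimension $2g$. Let $\varepsilon : M \to K$ be the boundary map $\bar\calE$, and let $z := \bar\calF(1)$ be the class of the boundary curve. Both are non-zero, and $\varepsilon(z)=0$. We set
\[
 M_1 := \ker\varepsilon = H_1(\varSigma;K), \qquad M_0 := M_1/Kz, \qquad m := \dim M_0 = 2g-2.
\]

\begin{proposition}\label{P:reduction}
 There is a $\calJ$-equivariant graded isomorphism $\bar S \cong T(M)$. Under it, $\bar\calE$ is the derivation extending $\varepsilon$, and $\bar\calF$ is multiplication by $z$.
\end{proposition}

\begin{proof}
 At $q=1$, the monodromy of a surface braid is the sign of its permutation times its total homology class. Take the cross product of $n$ classes of $\calH_1|_{q=1}$, restrict it to ordered configurations, and push it forward to unordered ones. Exchanging two factors changes the cross product by a sign, which cancels against the sign in the local system. We obtain a $\calJ$-equivariant map
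 \[
  \operatorname{Sym}^n_{\Z[H]} \bigl( \calH_1|_{q=1} \bigr) \to \calH_n|_{q=1}.
 \]
 By the fusion and permutation rules of \cite[Proposition~2.13]{DM22}, it sends the monomial with exponents $(\bfa,\bfb)$ to $\varGamma(\bfa,\bfb)\prod_j a_j!\,b_j!$. Over $K$, its image is therefore $\bar S_n$, and its kernel is spanned by the monomials with some exponent at least $r$. The remaining claims are Equations~\eqref{E:E} and \eqref{E:F} at $q=1$.
\end{proof}

Fix a basis $e,z,y_1,\ldots,y_m$ of $M$ with $\varepsilon(e)=1$ and $y_i \in M_1$. Then $\bar\calE = \partial/\partial e$, so $\bar S$ is a free graded module over each of $K[\bar\calE]/(\bar\calE^r)$ and $K[\bar\calF]/(\bar\calF^r)$. Lift homogeneous bases to $S$. By Lemma~\ref{L:nilpotent}, Nakayama's lemma, and a comparison of ranks,
\begin{equation}\label{E:free}
 S \text{ is graded free over } \Lambda[\calE]/(\calE^r) \text{ and over } \Lambda[\calF]/(\calF^r).
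\end{equation}
In particular, kernels and images of powers of $\calE$ and $\calF$ are direct summands, and their formation commutes with reduction.

\subsection{Highest weight modules}

Define $D$-vector spaces $A_n^D$ and $L_n^D$ from $S \otimes Q$, just as $A_n$ and $L_n$ were defined from $W$. Both versions are obtained from objects defined over the fraction field of $Z$, by extension of scalars and, for $W$, by Morita equivalence. These operations are exact, and they preserve Zariski density. So it is enough to prove Theorem~\ref{T:main} for $A_n^D$ and $L_n^D$. Notice that $\dim_\bbK L_n = r^g\dim_D L_n^D$.

\begin{proposition}\label{P:lattice}
 Let $\ell = \ell(n)$. The module $L_n^D$ is the image of $A_n^D$ in $(S_n/\calF^\ell S_{n-\ell}) \otimes Q$. It contains a $\calJ$-invariant $\Lambda$-lattice $\calL_n$ with
 \[
  \bar\calL_n \cong T^n(M_1)/z^\ell T^{n-\ell}(M_1).
 \]
 In particular, $\dim_D L_n^D = d_n$.
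\end{proposition}

\begin{proof}
 At $q=\zeta$, the scalar $c_{n,j}$ is non-zero for $1 \leqslant j<\ell$, and it vanishes for $j=\ell$. Suppose that $v = \calF^jw \in A_n^D$ with $1 \leqslant j<\ell$. Equation~\eqref{E:commutator} gives $\calF^{j-1}w = -c_{n,j}^{-1}\calF^j\calE w$, so $v \in \im\calF^{j+1}$. Hence $A_n^D \cap \im\calF = A_n^D \cap \im\calF^\ell$, which proves the first claim.

 Since $c_{n,\ell}=0$, the operator $\calE$ induces a map of free $\Lambda$-modules
 \[
  S_n/\calF^\ell S_{n-\ell} \to S_{n-1}/\calF^\ell S_{n-1-\ell}.
 \]
 Let $\calL_n$ be its kernel. It is a direct summand, so $\bar\calL_n$ embeds in the kernel of $\partial/\partial e$ on the degree $n$ part of $T(M)/(z^\ell)$. That kernel is $T^n(M_1)/z^\ell T^{n-\ell}(M_1)$. On the other hand, $\ker\calE \cap S_n$ maps to $\calL_n$, and it reduces onto $T^n(M_1)$ by \eqref{E:free}. So the embedding is an isomorphism, and $\ker\calE \cap S_n \to \calL_n$ is onto by Nakayama's lemma.
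\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}.(1)]
 Filter $S_n$ by the kernels of the powers of $\calE$. By \eqref{E:free}, for $0 \leqslant i<r$, the map $\calE^i$ identifies the $i$th quotient with $\ker\calE \cap S_{n-i}$.

 If $\ell = \ell(n)$ equals $r$, then $\calF^\ell=0$, and $A_n^D = L_n^D$. Otherwise, $\ell(n-\ell) = r-\ell$, and $\calF^\ell$ maps $A_{n-\ell}^D$ to $A_n^D$ by Equation~\eqref{E:commutator}. Since $\ker\calF^\ell = \im\calF^{r-\ell}$, Proposition~\ref{P:lattice} identifies the image with $L_{n-\ell}^D$. This image lies in the kernel of $A_n^D \to L_n^D$. It is the whole kernel, because
 \[
  \dim_D A_n^D = \dim T^n(M_1) = \sum_{j=0}^{r-1}\tau_{n-j} = d_n+d_{n-\ell}. \qedhere
 \]
\end{proof}

\section{The Magnus representation in characteristic $r$}\label{S:Magnus}

\subsection{Transvections}

A separating simple closed curve $\gamma$ lifts to the maximal abelian cover of $\varSigma$. It defines a class $v_\gamma \in M_1$, up to a factor in $\pm H$. We write $\doteq$ for equality up to such factors.

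The equivariant intersection pairing of the cover takes values in $\Z[H]$, and it is skew-Hermitian on closed cycles for the involution $x \mapsto x^{-1}$. Each $v_\gamma$ thus defines a $K$-linear form $\langle\,\cdot\,,v_\gamma\rangle$ on $M$. With a suitable sign convention, the Dehn twist $T_\gamma$ acts on $M$ as
\[
 T_\gamma = 1+t_\gamma, \qquad t_\gamma(w) = \langle w,v_\gamma\rangle v_\gamma, \qquad t_\gamma^2=0.
\]
This is the Picard--Lefschetz formula in the cover, see \cite{S05}. We set
\[
 u_{\gamma\delta} := \tr(t_\gamma t_\delta) = \langle v_\gamma,v_\delta\rangle\langle v_\delta,v_\gamma\rangle.
\]
The two factors are conjugate up to sign, so they vanish simultaneously.

We need three observations. First, $\langle\,\cdot\,,z\rangle \doteq \varepsilon$. Second, if separating curves $\gamma_1,\ldots,\gamma_s$ cobound a planar subsurface with $\partial\varSigma$, then this subsurface lifts, so $\sum_i v_{\gamma_i}=z$ for suitable normalizations.

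For the third, let $\gamma$ bound a one-holed torus $Y$. Let $b \in H_1(Y)$ be primitive, and let $d$ be a non-separating curve disjoint from $Y$. Choose a simple closed curve $c$ which meets $d$ once, and which meets $Y$ in a single arc of class $b$. Let $\delta$ be the boundary of a regular neighborhood of $c \cup d$. In the cover, $v_\delta \doteq (1-d)\tilde c-(1-c)\tilde d$. The path $\tilde d$ misses all lifts of $\gamma$, while $\tilde c$ crosses two lifts which differ by $b$, with opposite signs. Therefore
\begin{equation}\label{E:pairing}
 \langle v_\delta,v_\gamma\rangle \doteq (1-b)(1-d), \qquad
 u_{\gamma\delta} = \pm\frac{(1-b)^2(1-d)^2}{bd}.
\end{equation}

\begin{lemma}\label{L:field}
 Let $\gamma$ bound a one-holed torus. As $\delta$ ranges over separating curves, the elements $u_{\gamma\delta}^2$ generate $K$ as a $k$-algebra.
\end{lemma}

\begin{proof}
 Since $K^r \subset k$ and $r$ is odd, it is enough to show that the forms $\dlog u_{\gamma\delta}$ span $\Omega_{K/k} \cong H \otimes K$. Set $\theta(x) = \frac{x+1}{x-1}\dlog x$. Equation~\eqref{E:pairing} gives $\dlog u_{\gamma\delta} = \theta(b)+\theta(d)$.

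 Let $x,y$ be a basis of $H_1(Y)$. The points $\theta(x),\theta(y),\theta(xy)$ of the plane $H_1(Y) \otimes K$ are not collinear, because
 \[
  \frac{x-1}{x+1}+\frac{y-1}{y+1} \neq \frac{xy-1}{xy+1}.
 \]
 Fixing $d$ and taking differences, we see that the span contains $H_1(Y) \otimes K$. It then contains every $\dlog d$, and these span a complement.
\end{proof}

\subsection{The Lie algebra generated by transvections}

Set
\[
 \fp := \{X \in \fsl(M_1) \mid Xz=0\} \cong \fsl(M_0) \ltimes \Hom(M_0,Kz).
\]

\begin{proposition}\label{P:Magnus}
 Let $\fl \subset \End(M)$ be the Lie algebra over $K$ generated by all the $t_\gamma$.
 \begin{enumerate}
  \item The space $M_0$ has a basis of classes of curves that bound one-holed tori.
  \item The image of $\fl$ in $\End(M_1)$ is $\fp$.
  \item The image of $\fl$ in $\End(M/Kz)$ contains the map $w \mapsto \varepsilon(w)y$ for every $y \in M_0$.
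 \end{enumerate}
\end{proposition}

\begin{proof}
 Choose disjoint one-holed tori $Y_1,\ldots,Y_g$, with boundaries $\gamma_1,\ldots,\gamma_g$. For $j<g$, construct $\delta_j$ as in Equation~\eqref{E:pairing}, with $Y=Y_j$ and $d \subset Y_{j+1}$, and with $c$ disjoint from the other tori. Then $\langle v_{\delta_j},v_{\gamma_i}\rangle$ is non-zero for $i=j$, and zero for $i \neq j,j+1$. It is non-zero for $i=j+1$ too, since $\sum_i v_{\gamma_i}=z$ pairs trivially with $M_1$. The Gram matrix of the $2g-2$ classes $v_{\gamma_j},v_{\delta_j}$ with $j<g$ thus has a zero diagonal block, and invertible triangular off-diagonal blocks. This proves (1).

 Let $\mathcal G < \SL(M_0)$ be generated by all the maps $1+ct_\gamma$ with $c \in K$. A non-zero invariant subspace pairs non-trivially with one of our basis vectors, and therefore contains it. Consecutive members of the chain $\gamma_1,\delta_1,\gamma_2,\delta_2,\ldots$ pair non-trivially, so the subspace contains the whole basis. Hence $\mathcal G$ is irreducible. By McLaughlin's theorem \cite{Mc67}, an irreducible group generated by full one-parameter groups of transvections, over a field with more than two elements, is a special linear or a symplectic group.

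 We exclude the second case. Since $g \geqslant 3$, there is a bounding pair, disjoint from $Y_1 \cup Y_2$, which cuts off a subsurface containing $Y_1$ but not $Y_2$. Let $a \in H$ be its class, and $f \in \calI$ the bounding pair map. Then $f$ normalizes $\mathcal G$, it commutes with $t_{\gamma_1}$ and $t_{\gamma_2}$, and
 \[
  fv_{\gamma_1} = a^{\pm1}v_{\gamma_1}, \qquad fv_{\gamma_2} = v_{\gamma_2}.
 \]
 If $\mathcal G$ were symplectic, then $f$ would be a similitude. When a similitude commutes with a non-trivial symplectic transvection along $v$, its multiplier is the square of its eigenvalue on $v$. This would give $a^2=1$ in $K$, which is false. So $\mathcal G = \SL(M_0)$.

 Conjugation by $1+ct_\gamma$ equals $1+c\ad t_\gamma+\frac{c^2}{2}(\ad t_\gamma)^2$, so it preserves $\fl$. The image of $\fl$ in $\End(M_0)$ therefore contains all nilpotent maps of rank one, and equals $\fsl(M_0)$.

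 Finally, let $\gamma'$ cobound a pair of pants with $\gamma=\gamma_1$ and $\partial\varSigma$, so that $v_{\gamma'} = z-v_\gamma$. Then $t_{\gamma'}-t_\gamma$ induces the non-zero map $-\langle\,\cdot\,,v_\gamma\rangle z$ on $M_1$, and the non-zero map $-\langle\,\cdot\,,z\rangle v_\gamma$ on $M/Kz$. Since $M_0$ and its dual are simple $\fsl(M_0)$-modules, taking brackets with $\fl$ proves (2) and (3).
\end{proof}

\subsection{Submodules of truncated symmetric powers}

Set $\kappa = m(r-1)$. For $0 \leqslant i \leqslant \kappa$, write $i = s(r-1)+c$ with $0 \leqslant c<r-1$. Then $T^i(M_0)$ is the simple $\SL_m$-module with highest weight vector $y_1^{r-1}\cdots y_s^{r-1}y_{s+1}^c$ \cite{DW96}. These highest weights are restricted. Since $m \geqslant 4$, they are pairwise distinct, except for $i=0$ and $i=\kappa$. By Curtis' theorem \cite[II.3.15]{Ja03}, the $T^i(M_0)$ are simple $\fsl(M_0)$-modules, and they are pairwise non-isomorphic with the same exception. Their dimension $\tau_i$ is $1$ for $i \in \{0,\kappa\}$, and at least $m$ otherwise.

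The Lie algebra $\fl$ acts on $T(M)$ by derivations. There, $t_\gamma^r=0$, and $T_\gamma$ acts as $\sum_{i<r}t_\gamma^i/i!$, by the binomial formula. Thus each of $T_\gamma$ and $t_\gamma$ is a polynomial in the other. It follows that $\calJ$ and $\fl$ have the same submodules, and the same isomorphisms between subquotients.

The module $\bar\calL_n$ is graded by the degree in the variables $y_1,\ldots,y_m$:
\[
 \bar\calL_n = \bigoplus_{i \in I_n} z^{n-i}T^i(M_0), \qquad I_n := [n-\ell(n)+1,n] \cap [0,\kappa].
\]
The interval $I_n$ has at most $r$ elements, so it cannot contain both $0$ and $\kappa$. Let $\bar\calL_n^{\leqslant i}$ be the sum of the components of degree at most $i$.

\begin{lemma}\label{L:submodules}
 Suppose $I_n \neq \varnothing$.
 \begin{enumerate}
  \item The non-zero submodules of $\bar\calL_n$ are the $\bar\calL_n^{\leqslant i}$ with $i \in I_n$.
  \item Every non-zero submodule of $T^n(M/Kz)$ has $T^{\max I_n}(M_0)$ as a composition factor.
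 \end{enumerate}
\end{lemma}

\begin{proof}
 (1) Let $i$ be the highest degree that occurs in a submodule $U$. By simplicity, $U$ maps onto $T^i(M_0)$. The operators $z\,\partial/\partial y_j$ belong to $\fp$, and a non-constant element of $T(M_0)$ has a non-zero partial derivative. So, if $i-1 \in I_n$, then $U \cap \bar\calL_n^{\leqslant i-1}$ maps non-trivially, hence onto, $T^{i-1}(M_0)$. Descending induction gives $U = \bar\calL_n^{\leqslant i}$.

 (2) Filter $T^n(M/Kz)$ by the degree in $e$. By Proposition~\ref{P:Magnus}.(3), a non-zero submodule is preserved by the commuting nilpotent operators $y_j\,\partial/\partial e$. So it contains a non-zero vector killed by all of them. Let $e^sf$ be the leading term of this vector, with $f \in T^{n-s}(M_0)$. Either $s=0$, or $y_jf=0$ for all $j$, in which case $n-s=\kappa$. In both cases, $n-s = \min(n,\kappa) = \max I_n$.
\end{proof}

\section{Irreducibility and density}\label{S:density}

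Fix $n$ with $d := d_n>1$, and set $N = r^gd$. We give $\bar\calL_n$ its basis of monomials $z^{n-|\bfa|}y^{\bfa}$, where now $\bfa = (a_1,\ldots,a_m)$, and we lift this basis to $\calL_n$. Let $G$ be the Zariski closure of the image of $\calJ$ in the $Q$-group $\GL_d(D)$, and let $\fg \subset M_d(D)$ be its Lie algebra. Let
\[
 \bar\fg \subset M_d(K)
\]
be the reduction of $\fg \cap M_d(\Lambda)$. This is a Lie algebra over $k$, it is stable under conjugation by $\calJ$, and $\dim_k\bar\fg = \dim_Q\fg$. It need not be a $K$-vector space.

\subsection{Irreducibility over the division algebra}

\begin{proposition}\label{P:irreducible}
 The module $L_n^D$ has no proper non-zero $\calJ$-invariant $D$-subspace.
\end{proposition}

\begin{proof}
 By definition, $L_n^D$ embeds in $C \otimes Q$, where $C = S_n/\calF S_{n-1}$. By \eqref{E:free}, the module $C$ is free, and $\bar C = T^n(M/Kz)$. A non-zero invariant subspace $U$ contains two invariant lattices, namely $U \cap \calL_n$ and $U \cap C$. Their reductions are submodules of $\bar\calL_n$ and of $\bar C$. They have the same composition factors, by the Brauer--Nesbitt theorem applied to the $O$-algebra $O[\calJ] \otimes \Lambda^{\mathrm{op}}$.

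 By Lemma~\ref{L:submodules}.(2), one of these factors is $T^{\max I_n}(M_0)$. The composition factors of $\bar\calL_n$ are pairwise non-isomorphic, so Lemma~\ref{L:submodules}.(1) shows that $U \cap \calL_n$ reduces onto $\bar\calL_n$. Hence $U = L_n^D$.
\end{proof}

\subsection{Lifting the Magnus Lie algebra}

\begin{proposition}\label{P:contains}
 Every element of $\fp$ acts on $\bar\calL_n$ by an element of $\bar\fg$.
\end{proposition}

\begin{proof}
 Let $\fa \subset \fp$ be the set of elements with this property. It is a Lie algebra over $k$, and it is stable under conjugation by $\calJ$. The identity
 \[
  T_\gamma XT_\gamma^{-1}+T_\gamma^{-1}XT_\gamma-2X = -2t_\gamma Xt_\gamma
 \]
 shows that $t_\gamma\fa t_\gamma \subset \fa$. Consider the $k$-vector spaces $B_\gamma := \{c \in K \mid ct_\gamma \in \fa\}$. Since $t_\gamma t_\delta t_\gamma = u_{\gamma\delta}t_\gamma$, we have
 \begin{equation}\label{E:transfer}
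  u_{\gamma\delta}B_\delta \subset B_\gamma.
 \end{equation}

 We first produce one element of $\fa$. Take $\gamma,\delta$ as in Equation~\eqref{E:pairing}, and set $f = T_\gamma T_\delta$. On the plane spanned by $v_\gamma$ and $v_\delta$, the map $f$ has eigenvalues $\mu^{\pm1} \in K$, with $\mu+\mu^{-1} = 2+u_{\gamma\delta}$. It is the identity on a complement of this plane in $M_1$ which contains $z$. Since $u_{\gamma\delta}$ is transcendental over $\F_r$, the element $\mu$ has infinite order. Let $X \in \fp$ act by $1,-1,0$ on the eigenspaces for $\mu,\mu^{-1},1$ respectively. Then $f$ is diagonalizable on $\bar\calL_n$, and $X$ acts by $j$ on its $\mu^j$-eigenspace.

 The eigenvalues $\mu^{rj}$ of $f^r$ on $\bar\calL_n$ are distinct elements of $k$. By Hensel's lemma, the eigenspace decomposition lifts to a decomposition $\calL_n = \bigoplus_j\calL^{(j)}$, whose projectors are polynomials in $f^r$ over $O$. Let $\tilde X \in M_d(\Lambda)$ act by the integer $j$ on $\calL^{(j)}$.

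 We claim that $\tilde X \in \fg$. Let $\Theta$ be the multiplicative group generated by the eigenvalues of the $Q$-linear map $f^r$. The semisimple part of $f^r$ lies in $G$. The Zariski closure of the group it generates is diagonalizable over an algebraic closure of $Q$, with character group $\Theta$. Reduction of eigenvalues is a homomorphism $\Theta \to \langle\mu^r\rangle \cong \Z$, so it defines a cocharacter of $G$. This cocharacter has weight $j$ on $\calL^{(j)}$, and its derivative is $\tilde X$. The claim follows, and $X \in \fa$.

 The vector $v_\gamma$ is not an eigenvector of $f$, so it is not an eigenvector of $X$. Thus $\langle Xv_\gamma,v_\gamma\rangle \neq 0$. Since $t_\gamma Xt_\gamma = \langle Xv_\gamma,v_\gamma\rangle t_\gamma$, we obtain $B_\gamma \neq 0$. By \eqref{E:transfer} applied twice, $B_\gamma$ is stable under multiplication by $u_{\gamma\delta'}^2$ for every separating curve $\delta'$. Lemma~\ref{L:field} gives $B_\gamma=K$, and this holds for every $\gamma$ that bounds a one-holed torus.

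 Any separating curve $\gamma'$ for which $t_{\gamma'}$ is non-zero on $M_1$ pairs non-trivially with such a curve, by Proposition~\ref{P:Magnus}.(1). So \eqref{E:transfer} gives $B_{\gamma'}=K$ as well. Proposition~\ref{P:Magnus}.(2) now yields $\fa=\fp$.
\end{proof}

\subsection{Products from commutators}

We identify $\F_r$-valued functions on the monomial basis with diagonal matrices. Let $\calA$ be the $\F_r$-vector space of functions $\varphi$ such that
\[
 x\varphi \in \bar\fg \quad \text{for every } x \in H \smallsetminus H^r.
\]
The next lemma is where the Heisenberg relations enter the proof of density.

\begin{lemma}\label{L:product}
 The space $\calA$ is closed under multiplication.
\end{lemma}

\begin{proof}
 Let $\varphi,\psi \in \calA$. Every element of $H \smallsetminus H^r$ can be written as $xy$ with $\omega(x,y) \not\equiv 0 \bmod r$, and then $x,y \notin H^r$. Lift $x\varphi$ and $y\psi$ to elements
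 \[
  U = \tilde x\tilde\varphi+hV, \qquad U' = \tilde y\tilde\psi+hV'
 \]
 of $\fg \cap M_d(\Lambda)$. Here $\tilde x,\tilde y \in \Lambda$ come from $\Heis$, the matrices $\tilde\varphi,\tilde\psi$ are diagonal with integer entries, and $V,V' \in M_d(\Lambda)$. We have
 \[
  \tilde x\tilde y-\tilde y\tilde x = (\zeta^{4\omega(x,y)}-1)\tilde y\tilde x \equiv -4\omega(x,y)h\,\tilde y\tilde x \mod h^2.
 \]
 So $h^{-1}[U,U']$ lies in $\fg \cap M_d(\Lambda)$, and its reduction is
 \begin{equation}\label{E:bracket}
  -4\omega(x,y)\,xy\,\varphi\psi+x[\varphi,\bar V']+y[\bar V,\psi].
 \end{equation}

 The operator $(\ad\varphi)^2 = \ad(x\varphi)\ad(x^{-1}\varphi)$ preserves $\bar\fg$, and so does $(\ad\psi)^2$. Since $r-1$ is even, the operator
 \[
  \bigl(1-(\ad\varphi)^{r-1}\bigr)\bigl(1-(\ad\psi)^{r-1}\bigr)
 \]
 preserves $\bar\fg$ too. It fixes diagonal matrices, and it kills the images of $\ad\varphi$ and $\ad\psi$. Applying it to \eqref{E:bracket} gives $xy\,\varphi\psi \in \bar\fg$.
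\end{proof}

\begin{lemma}\label{L:idempotent}
 If the entries of $\bfa$ are not all equal, then the indicator function of the basis monomial $z^{n-|\bfa|}y^{\bfa}$ belongs to $\calA$.
\end{lemma}

\begin{proof}
 For $i \neq j$, set $Y = y_i\,\partial/\partial y_j$ and $Y' = y_j\,\partial/\partial y_i$. Then $\eta := [Y,Y']$ is the function $a_i-a_j$, which lies in $\calA$ by Proposition~\ref{P:contains}. By Lemma~\ref{L:product}, so does $\eta^2$. Since $Y,Y' \in \bar\fg$ and
 \[
  [[x\eta^2,Y],Y'] = 4x(\eta^2+\eta-2YY'),
 \]
 the function $YY' = a_i(a_j+1)$ also lies in $\calA$.

 Suppose that all these functions agree on $\bfa$ and on some $\bfa' \neq \bfa$. Then $a_i' \equiv a_i+c$ for all $i$, with $c \not\equiv 0 \bmod r$. Furthermore, $c(a_i+a_j+c+1) \equiv 0$ for all $i \neq j$. Since $m \geqslant 3$, all the $a_i$ are then equal, contrary to our assumption. So the algebra $\calA$ separates $\bfa$ from every other exponent. It also contains a function $a_i-a_j$ which does not vanish at $\bfa$. The claim follows by interpolation.
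\end{proof}

\begin{proposition}\label{P:large}
 We have $\dim_Q\fg \geqslant \frac12N^2+r^gN$.
\end{proposition}

\begin{proof}
 Let $i \in I_n$ satisfy $0<i<\kappa$. Choose a basis monomial $v$ of degree $i$ whose exponents are not all equal, and let $\xi$ be the dual basis covector. By Lemma~\ref{L:idempotent}, the idempotent $p = v \otimes \xi$ lies in $\calA$.

 For $Y \in \bar\fg$, set $Y_+ = pY(1-p)$ and $Y_- = (1-p)Yp$. Then $(\ad p)^2Y = Y_++Y_-$ and $(\ad p)^3Y = Y_+-Y_-$. Every element of $H$ is a product of two elements of $H \smallsetminus H^r$, and also a product of three. Since $H$ spans $K$ over $k$, we obtain
 \begin{equation}\label{E:corners}
  KY_+ \subset \bar\fg, \qquad KY_- \subset \bar\fg.
 \end{equation}

 Let $U = \{w \in \ker\xi \mid K(w \otimes \xi) \subset \bar\fg\}$. For $Y \in \fp$ and $w \in U$, we have
 \[
  Y_- = (1-p)Yv \otimes \xi, \qquad [Y,w \otimes \xi]_- = \bigl((1-p)Yw-\xi(Yv)w\bigr) \otimes \xi.
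 \]
 By Proposition~\ref{P:contains} and \eqref{E:corners}, the space $Kv \oplus U$ is a $\fp$-submodule. By Lemma~\ref{L:submodules}.(1), it contains $\bar\calL_n^{\leqslant i}$.

 Dually, let $U'$ be the space of covectors $\chi$ with $\chi(v)=0$ and $K(v \otimes \chi) \subset \bar\fg$. The same argument shows that $K\xi \oplus U'$ is a submodule of the dual. Its annihilator is a submodule which does not contain $v$. So $K\xi \oplus U'$ contains all covectors that vanish on $\bar\calL_n^{\leqslant i-1}$.

 For $w \in U$ and $\chi \in U'$, we have $[w \otimes \xi,v \otimes \chi] = w \otimes \chi-\chi(w)p$. Hence $\bar\fg$ contains every traceless $K$-linear map which kills $\bar\calL_n^{\leqslant i-1}$ and takes values in $\bar\calL_n^{\leqslant i}$.

 At most one $i \in I_n$ was excluded from this argument, and it has $\tau_i=1$. Therefore $\bar\fg$ contains all maps that strictly lower the degree, and all traceless endomorphisms of each graded component. These span a $K$-vector space of dimension
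 \[
  \frac12\Bigl(d^2-\sum_{i \in I_n}\tau_i^2\Bigr)+\sum_{i \in I_n}(\tau_i^2-1) = \frac{d^2}{2}+\sum_{i \in I_n}\Bigl(\frac{\tau_i^2}{2}-1\Bigr) \geqslant \frac{d^2}{2}+d.
 \]
 The inequality holds because $\tau_i^2/2-1 \geqslant \tau_i+3$ when $\tau_i \geqslant 4$, and at least one such index occurs, as $d>1$. It remains to multiply by $[K:k]=r^{2g}$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{T:main}.(2)]
 We first treat a single factor. Over an algebraic closure of $Q$, the algebra $M_d(D)$ becomes $\End(V)$, with $\dim V=N$. By Proposition~\ref{P:irreducible}, the module $V$ is a direct sum of irreducible $G$-modules which are Galois conjugate. By Clifford's theorem, it is a direct sum of irreducible $\fg$-modules of equal dimension. If there were two or more summands, we would have $\dim\fg \leqslant N^2/2$, contradicting Proposition~\ref{P:large}. So $\fg$ is irreducible, and $[\fg,\fg]$ is an irreducible semisimple subalgebra of $\fsl_N$ of dimension at least $\dim\fg-1>N(N+1)/2$.

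 No proper irreducible subalgebra of $\fsl_N$ is that large. For a simple one, this follows from the list of smallest representations of simple Lie algebras. A non-simple one lies in $\fsl_a \oplus \fsl_b$, with $ab=N$ and $a,b \geqslant 2$. Therefore $\fg \supset \fsl_N$, and $\calJ$ is dense in $\PGL_d(D)$.

 By Goursat's lemma, it remains to show that the closure of $\calJ$ in a product of two factors, with indices $n \neq n'$, is not the graph of an isomorphism. Such an isomorphism would be defined over $Q$. It would come from an isomorphism or an anti-isomorphism of $Q$-algebras $M_{d_n}(D) \to M_{d_{n'}}(D)$ \cite[Theorem~26.9]{KMRT98}. There is no anti-isomorphism, because the Brauer class of $D$ is non-trivial and has odd order.

 By the Skolem--Noether theorem, we would thus have a $D$-linear isomorphism $L_n^D \to L_{n'}^D$ which is equivariant up to a character $\chi : \calJ \to Q^\times$. Both actions preserve lattices, so $\chi$ takes values in $O^\times$. Separating twists are unipotent modulo $h$, so $\chi \equiv 1 \bmod h$. By the Brauer--Nesbitt theorem, $\bar\calL_n$ and $\bar\calL_{n'}$ have the same composition factors. Since $I_n$ and $I_{n'}$ are intervals with at most $r$ elements, each containing an index strictly between $0$ and $\kappa$, this forces $I_n=I_{n'}$.

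 If $n<\kappa$, then $n = \max I_n$, so $n=n'$. Otherwise, both $n$ and $n'$ lie in $[\kappa,\kappa+r-1]$, and the congruence $\min I_n = n-\ell(n)+1 \equiv 2-2g-n \bmod r$ again gives $n=n'$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{C:normal}]
 The closure of a subgroup normalized by $\calJ$ is normal in a product of adjoint simple groups, so it is a product of factors. Each term of the Johnson filtration contains a term of the lower central series of $\calJ$. The latter is dense, since the product is perfect.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:open}]
 On a non-empty Zariski open set of parameters, the spaces $\ker\calE$, $\im\calF$, and their intersection have constant dimension. There, $L_n$ is a vector bundle with an action of $\calJ$.

 Suppose that a subgroup of $\PGL_N(\C)$ acts irreducibly on $\fsl_N$. Then it is either Zariski dense or finite. In the finite case, its order is bounded by a constant $C_N$. Indeed, an abelian normal subgroup of its preimage in $\SL_N(\C)$ spans an invariant commutative subalgebra, so it is scalar, and Jordan's theorem applies.

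 By Theorem~\ref{T:main}, there are finitely many elements of $\calJ$ whose adjoint actions span $\End(\fsl(L_n))$ at the generic point, and which have more than $C_N$ distinct projective images. Both conditions are open in the parameters.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:generic}]
 For generic $q$, the scalars $c_{n,j}$ are non-zero for $1 \leqslant j \leqslant n$. By Equation~\eqref{E:commutator}, the operator $\calE$ maps $\calF^jP_{n-j}$ isomorphically onto $\calF^{j-1}P_{n-j}$. The direct sum decomposition follows by induction on $n$.

 Since $P_0$ has dimension one, we may assume $n \geqslant 1$. Choose a prime $r>2(n+g)$. The $r$th cyclotomic polynomial in $q$ is a central element of the Noetherian domain $\Z[\Heis]$, and the quotient by it is the domain $R$. We can therefore localize at the ideal it generates \cite[Section~4.2]{MR01}. The result is a non-commutative discrete valuation ring inside $\mathbb{D}$, whose residue skew field is the ring of fractions of $R$.

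 In degrees at most $n$, all classes are small. The map $\calE$ from degree $n$ to degree $n-1$ is surjective over the residue skew field, because $\partial/\partial e : T^n(M) \to T^{n-1}(M)$ is. Hence the natural lattice in $P_n$ reduces to the kernel of $\calE$ at $q=\zeta$. After extending scalars to $D$, this kernel is $A_n^D$, which equals $L_n^D$ because $\ell(n) = 2(n+g)-1>n$. A $\calJ$-invariant subspace of $P_n$ meets the lattice in a direct summand, and so it yields an invariant subspace of $L_n^D$ of the same dimension. We conclude by Proposition~\ref{P:irreducible}.
\end{proof}

\begin{thebibliography}{KMRT98}

\bibitem[B01]{B01} S.~Bigelow, \textit{Braid groups are linear}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[BCGP16]{BCGP16} C.~Blanchet, F.~Costantino, N.~Geer, B.~Patureau-Mirand, \textit{Non-semi-simple TQFTs, Reidemeister torsion and Kashaev's invariants}, Adv. Math. \textbf{301} (2016).

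\bibitem[BPS21]{BPS21} C.~Blanchet, M.~Palmer, A.~Shaukat, \textit{Heisenberg homology on surface configurations}, arXiv:2109.00515.

\bibitem[BR08]{BR08} A.~Berenstein, V.~Retakh, \textit{Lie algebras and Lie groups over noncommutative rings}, Adv. Math. \textbf{218} (2008).

\bibitem[D26]{D26} R.~Detcherry, \textit{The Andersen--Masbaum--Ueno conjecture for the derived subgroup of the Johnson kernel}, arXiv:2603.29397.

\bibitem[DeM24]{DeM24} R.~Detcherry, J.~Martel, \textit{On kernels of homological representations of mapping class groups}, arXiv:2405.06748.

\bibitem[DGS26]{DGS26} R.~Detcherry, P.~Godfard, R.~Santharoubane, \textit{On the density and surjectivity of $\mathrm{SO}(3)$-Witten--Reshetikhin--Turaev quantum representations}, arXiv:2607.09633.

\bibitem[DM22]{DM22} M.~De Renzi, J.~Martel, \textit{Homological construction of quantum representations of mapping class groups}, arXiv:2212.10940.

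\bibitem[DW96]{DW96} S.~Doty, G.~Walker, \textit{Truncated symmetric powers and modular representations of $\GL_n$}, Math. Proc. Cambridge Philos. Soc. \textbf{119} (1996).

\bibitem[FLW02]{FLW02} M.~Freedman, M.~Larsen, Z.~Wang, \textit{The two-eigenvalue problem and density of Jones representation of braid groups}, Comm. Math. Phys. \textbf{228} (2002).

\bibitem[GM07]{GM07} P.~Gilmer, G.~Masbaum, \textit{Integral lattices in TQFT}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{40} (2007).

\bibitem[GM17]{GM17} P.~Gilmer, G.~Masbaum, \textit{An application of TQFT to modular representation theory}, Invent. Math. \textbf{210} (2017).

\bibitem[Ja03]{Ja03} J.~C.~Jantzen, \textit{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[JK11]{JK11} C.~Jackson, T.~Kerler, \textit{The Lawrence--Krammer--Bigelow representations of the braid groups via $U_q(\fsl_2)$}, Adv. Math. \textbf{228} (2011).

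\bibitem[Jo85]{Jo85} D.~Johnson, \textit{The structure of the Torelli group II}, Topology \textbf{24} (1985).

\bibitem[K02]{K02} D.~Krammer, \textit{Braid groups are linear}, Ann. of Math. \textbf{155} (2002).

\bibitem[KMRT98]{KMRT98} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, \textit{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem[LW05]{LW05} M.~Larsen, Z.~Wang, \textit{Density of the $\mathrm{SO}(3)$ TQFT representation of mapping class groups}, Comm. Math. Phys. \textbf{260} (2005).

\bibitem[Ma07]{Ma07} I.~Marin, \textit{Sur les repr\'esentations de Krammer g\'en\'eriques}, Ann. Inst. Fourier \textbf{57} (2007).

\bibitem[Mc67]{Mc67} J.~McLaughlin, \textit{Some groups generated by transvections}, Arch. Math. \textbf{18} (1967).

\bibitem[MR01]{MR01} J.~McConnell, J.~Robson, \textit{Noncommutative Noetherian rings}, revised edition, Amer. Math. Soc., 2001.

\bibitem[R01]{R01} J.~Roberts, \textit{Irreducibility of some quantum representations of mapping class groups}, J. Knot Theory Ramifications \textbf{10} (2001).

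\bibitem[S05]{S05} M.~Suzuki, \textit{On the kernel of the Magnus representation of the Torelli group}, Proc. Amer. Math. Soc. \textbf{133} (2005).

\end{thebibliography}

\end{document}
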